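\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\existsi}{\mathord{\exists\hspace{-.4em}\exists}}
\def\disji{\rotatebox[origin=c]{-90}{$\!{\geqslant}$}}
\newcommand{\lori}{\,\disji\,}
\newcommand{\biglori}{\mathop{\scalebox{1.6}{\disji}}\limits}
\newcommand{\inqbq}{\ensuremath{\mathsf{InqBQ}}}
\newcommand{\inqb}{\ensuremath{\mathsf{InqB}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Val}{\mathrm{Val}_2}
\newcommand{\LS}{\mathrm{LS}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\gone}{\mathsf{gone}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\lost}{\mathsf{lost}}
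\newcommand{\rle}{\mathsf{le}}
\newcommand{\rge}{\mathsf{ge}}
\newcommand{\tr}[1]{\lVert #1\rVert}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Inquisitive logic with one variable and one unary predicate is as hard as second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciardelli and Kontinen proved that inquisitive first-order logic is not compact and that its validities are not recursively enumerable. Their proofs need equality or another binary predicate. They asked what happens in the monadic fragment, what happens without left-nested implications, and whether countable models suffice to refute all invalid formulas.

We answer the three questions. Already for sentences built from the single atom $Px$, with one variable and no equality, validity is many-one equivalent to validity in full second-order logic, compactness fails, and countermodels must be as large as in second-order logic. This yields a classification of all signatures. The nesting of implications that we use is optimal: without left-nesting, validity is recursively enumerable, although entailment is still non-compact and as hard as second-order logic. Finally, over arbitrary signatures the logic is $\kappa$-compact exactly when there is an extendible cardinal $\le\kappa$.
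\end{abstract}

\section{Introduction}

Inquisitive logic studies entailment among questions as well as statements \citep{C23}. Its formulas are evaluated at sets of possible worlds, called information states, and a state supports a question when it contains enough information to resolve it. The first-order system \inqbq\ adds to classical logic an inquisitive disjunction $\lori$ and an inquisitive existential quantifier $\existsi$. Its basic examples need just one predicate and one variable: $\forall x(Px\lori\neg Px)$ asks for the extension of $P$, and $\existsi xPx$ asks for an instance of $P$.

Two large fragments of \inqbq\ are compact and recursively axiomatizable: the \emph{clant} fragment, in which all antecedents are classical \citep{G21}, and the \emph{rex} fragment, in which $\existsi$ occurs only in antecedents \citep{CG22}. The full logic has neither property. Building on \citet{KC26}, \citet{CK26} showed this by expressing finiteness of the domain over a suitable class of models, and reducing finite first-order validity, a $\Pi^0_1$-complete problem, to validity in \inqbq. They left the following questions open; the third goes back to \citet{C23}.

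\begin{itemize}
\item \textbf{Open Question 1: The monadic fragment}\\
Is \inqbq\ compact, or recursively axiomatizable, when the signature consists of unary predicates only?
\item \textbf{Open Question 2: Countable models}\\
Does each invalid formula have a countermodel with countably many worlds and countably many individuals?
\item \textbf{Open Question 3: Left-nesting}\\
Are compactness and recursive enumerability restored in the NNIL fragment, where no implication occurs in the antecedent of another?
\end{itemize}

The closest subsequent work is that of \citet{EK26}. They show that a weak team logic, extended with the implication used in inquisitive logic, expresses every second-order sentence by an open formula evaluated on full teams. The use of this implication as a second-order quantifier goes back to \citet{AV09} and \citet{Y13}. Given the translations between team semantics and \inqbq\ \citep{Co24}, we do not claim second-order hardness over \emph{unrestricted} signatures as new. However, these encodings rest on dependence atoms, whose definition in \inqbq\ uses equality or a binary substitute for it. On the monadic side, \citet{AK26} prove the undecidability of Skvortsov's logic, whose propositional variables can be simulated by sentences $\existsi xP_ix$ with a separate predicate for each.

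We answer all three questions by studying the \emph{one-atom fragment}, whose formulas contain no variable other than $x$ and no atom other than $Px$ and $\bot$. We prove that in this fragment:
\begin{enumerate}
\item validity is many-one equivalent to validity in full second-order logic (Theorem~\ref{thm:validity});
\item entailment is not compact (Theorem~\ref{thm:compact});
\item the least bound on the size of countermodels is the L\"owenheim number of second-order logic, both for worlds and for individuals (Theorem~\ref{thm:ls}).
\end{enumerate}
All three results are witnessed by entailments whose premises are equivalent to NNIL sentences and whose conclusion is clant. In contrast, NNIL validities are recursively enumerable (Theorem~\ref{thm:tame}). For comparison, intuitionistic predicate logic is undecidable with one unary predicate and two variables \citep{RS19}, but its one-variable fragment is decidable \citep{B66,O77}.

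The proof has two steps. First, we reduce second-order logic to a variable-free language that describes labelled graphs by deleting vertices. The deleted vertices record an assignment, which is why no variables are needed to store it. Second, we interpret this language in the one-atom fragment. Vertices become worlds, and edges become individuals, each identified with the set of worlds where it satisfies $P$. To recover the labels we add finitely many extra worlds, the \emph{anchor}, and read the label of an individual from the number of anchor worlds at which it satisfies $P$. The requirement that the anchor and the edges be intact is not preserved under shrinking the state. We therefore put its negation in the conclusion of an entailment, as \citet{CK26} do with fullness.

Section~\ref{sec:background} contains the background. Sections~\ref{sec:graphs} and~\ref{sec:coding} carry out the two steps, and Section~\ref{sec:main} combines them to answer Open Questions 1 and 2. Section~\ref{sec:signatures} classifies signatures, and Section~\ref{sec:nnil} answers Open Question 3. Section~\ref{sec:kappa} treats compactness at larger cardinals, and Section~\ref{sec:conclusion} concludes.

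\section{Background}\label{sec:background}

We work in ZFC. For the basic facts on \inqbq\ recalled here, see \citet{C23}.

\paragraph{Syntax.} The formulas over a signature $\Sigma$ are given by
$$\phi\;::=\;R(t_1,\dots,t_n)\mid\bot\mid\phi\land\phi\mid\phi\lori\phi\mid\phi\to\phi\mid\forall x\phi\mid\existsi x\phi.$$
Equality is a binary predicate that $\Sigma$ need not contain. We put $\neg\phi:=\phi\to\bot$, $\top:=\neg\bot$ and ${?\phi}:=\phi\lori\neg\phi$; implication binds weakest. Formulas without $\lori$ and $\existsi$ are \emph{classical}, and $\lor,\leftrightarrow,\exists$ have their classical definitions. The \emph{one-atom formulas} are those built from $Px$ and $\bot$ by $\land,\lori,\to,\forall x,\existsi x$, for a fixed unary $P$ and a fixed variable $x$.

A formula has \emph{level} $0$, or is \emph{clant}, if every implication in it has a classical antecedent. It has level $n+1$ if every implication in it has an antecedent of level $n$. Each level includes the previous ones.

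\paragraph{Models and semantics.} A model $M=(W,D,I)$ has a non-empty set $W$ of worlds, a non-empty set $D$ of individuals, and for each $w\in W$ an interpretation $I_w$ of $\Sigma$ over $D$. We write $R_w$ for $I_w(R)$. Equality, if present, is interpreted at each world by a congruence. If this is always the identity, $M$ is an \emph{id-model}. Support at a state $s\subseteq W$ under an assignment $g$ is defined as follows:
\begin{itemize}
\item $M,s\models_g R(\bar t)$ iff $R(\bar t)$ is true in $(D,I_w)$ under $g$ for all $w\in s$;
\item $M,s\models_g\bot$ iff $s=\emptyset$;
\item $M,s\models_g\phi\land\psi$ iff $s$ supports both formulas, and $M,s\models_g\phi\lori\psi$ iff it supports at least one;
\item $M,s\models_g\phi\to\psi$ iff every $t\subseteq s$ that supports $\phi$ supports $\psi$;
\item $M,s\models_g\forall x\phi$ iff $M,s\models_{g[x\mapsto d]}\phi$ for all $d\in D$, and $M,s\models_g\existsi x\phi$ iff this holds for some $d\in D$.
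\end{itemize}
For sentences, $M\models\phi$ means $M,W\models\phi$. Support is \emph{persistent}, i.e., inherited by substates. It is also \emph{local}: support at a non-empty $s$ is unchanged when $M$ is restricted to $s$. A classical formula $\alpha$ is supported at $s$ iff it is true at every world of $s$. Hence, for classical $\alpha$,
\begin{equation}\label{eq:restrict}
M,s\models_g\alpha\to\phi\iff M,\{w\in s\mid\alpha\text{ is true at $w$ under }g\}\models_g\phi.
\end{equation}

\paragraph{Entailment.} We write $\Phi\models\psi$ if every model, state and assignment supporting all of $\Phi$ supports $\psi$, and call $\psi$ \emph{valid} if $\emptyset\models\psi$. By persistency, $\phi\models\psi$ iff $\phi\to\psi$ is valid. A fragment is \emph{compact} if each of its entailments holds with finitely many of the premises. Entailment over id-models, $\models_\id$, satisfies
\begin{equation}\label{eq:id}
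\Phi\models_\id\psi\iff\Phi,\forall x\forall y{?(x=y)}\models\psi
\end{equation}
\citep[Proposition 5.5.31]{C23}.

\paragraph{Second-order logic.} Second-order logic has its full semantics, with true identity; we may assume that its second-order variables are relation variables of positive arity. A sentence is \emph{pure} if it has no non-logical symbols. Such symbols can be quantified out, so pure sentences suffice for questions about validity and about the sizes of models of single sentences. Let $\Val$ be the set of valid pure sentences. It is complete for the sets of integers that are $\Pi_2$-definable in set theory \citep{V01}; in particular, it is neither arithmetical nor analytical. The \emph{L\"owenheim number} $\LS$ is the least cardinal such that each satisfiable second-order sentence has a model of at most that size. It is uncountable, since a second-order sentence characterizes the real field.

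A model of \inqbq\ is a two-sorted structure in which every symbol has an extra argument for a world. The congruence requirement is a first-order theory $\mathrm{Ax}$. Transcribing the support clauses gives, effectively, a second-order formula $\mathrm{ST}(\phi)$ saying that the set $S$ of worlds supports $\phi$. Treating $S$ and the free variables as new symbols, we have
\begin{equation}\label{eq:st}
\Phi\models\psi\iff \mathrm{Ax}\cup\mathrm{ST}[\Phi]\cup\{\neg\mathrm{ST}(\psi)\}\text{ is unsatisfiable}.
\end{equation}
The two sorts can be merged as usual. For a single formula, only the finitely many axioms for its own symbols are needed. So validity in \inqbq, over any computable signature, many-one reduces to $\Val$.

\paragraph{Standard structures.} Let $\A$ be an ordinary structure with domain $A$ and a binary relation $\varepsilon$. The \emph{extension} of $b\in A$ is $\ext(b)=\{a\mid a\eps b\}$, and the \emph{base} of $\A$ is the union of all extensions. Call $\A$ \emph{standard} if every subset of the base is an extension. The next lemma is a version of the classical reductions of \citet{H55} and \citet{Mo65}.

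\begin{lemma}\label{lem:flat}
To each second-order sentence $\sigma$ in a relational vocabulary one can effectively assign a first-order sentence $\sigma^\flat$, using identity, the symbols of $\sigma$, and new binary predicates including $\varepsilon$, so that for every set $T$ of such sentences:
\begin{enumerate}
\item if $T$ has a model, then $T^\flat=\{\sigma^\flat\mid\sigma\in T\}$ has a standard model;
\item if $T^\flat$ has a standard model $\A$, then $T$ has a model of size at most $|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take new binary predicates $\varepsilon,O,J_1,J_2,\dots$. Write $\mathrm{Dom}(x)$ for $O(x,x)$, and $\mathrm{tup}_n(y,\bar x)$ for $\bigwedge_{j\le n}J_j(y,x_j)$. Let $\sigma^\flat$ be the conjunction of:
\begin{itemize}
\item[(i)] $\exists x\,\mathrm{Dom}(x)$;
\item[(ii)] for each arity $n$ of a relation variable of $\sigma$, the statements that $J_1,\dots,J_n$ are partial functions, and that for all $\bar x\in\mathrm{Dom}^n$ some $y$ in the base satisfies $\mathrm{tup}_n(y,\bar x)$;
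\item[(iii)] the result of relativizing the individual quantifiers of $\sigma$ to $\mathrm{Dom}$, replacing each relation quantifier on $X$ by an unrelativized quantifier on a new individual variable $z_X$, and replacing $X(x_1,\dots,x_n)$ by $\exists y(y\eps z_X\land\mathrm{tup}_n(y,\bar x))$.
\end{itemize}
Consider a standard model of (i) and (ii). Each value of $z_X$ represents a relation on $\mathrm{Dom}$. Conversely, by (ii), a relation $Y\subseteq\mathrm{Dom}^n$ is represented by any element whose extension consists of the $y$ in the base that satisfy $\mathrm{tup}_n(y,\bar x)$ for some $\bar x\in Y$. Such an element exists by standardness. So (iii) holds iff $\sigma$ holds in the structure induced on $\mathrm{Dom}$. This gives item 2.

For item 1, let $T$ have a model with domain $C$. Extend it to the disjoint union of $C$, $C^{<\omega}$ and $\mathcal P(C^{<\omega})$. Interpret $O$ as the diagonal of $C$, $J_j$ as the $j$-th projection, and $\varepsilon$ as membership between the last two parts. The result is a standard model of (i) and (ii), and hence of (iii), for every $\sigma\in T$.
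\end{proof}

\section{Describing structures by deleting vertices}\label{sec:graphs}

In this section we describe the standard models of a first-order sentence in a variable-free language. Its modalities delete parts of a graph, somewhat as in the sabotage logic of \citet{vB05}.

Let $\Lambda$ be a finite non-empty set of \emph{labels}, each with an arity $\ar(\ell)\in\{1,2\}$. A \emph{$\Lambda$-graph} is a pair $G=(V,(E_\ell)_{\ell\in\Lambda})$, where $E_\ell$ is a set of $\ar(\ell)$-element subsets of $V$, called \emph{$\ell$-edges}.

\begin{definition}
The \emph{tests} are $\mx_n$ for $n\in\mathbb N$, and $\gone_\ell$ and $\none_\ell$ for $\ell\in\Lambda$. The \emph{graph formulas} are given by
$$\delta\;::=\;\text{test}\mid\top\mid\bot\mid\delta\land\delta\mid\delta\lor\delta\mid\langle\ell\rangle\delta\mid[\ell]\delta\mid\xi\Rightarrow\delta,$$
where $\xi$ is $\top$ or a conjunction of tests. They are evaluated at sets $t\subseteq V$. The clauses for $\top,\bot,\land,\lor$ are Boolean (so $\bot$ fails even at $\emptyset$), and:
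\begin{itemize}
\item $t\Vdash\mx_n$ iff $|t|\le n$;
\item $t\Vdash\gone_\ell$ iff some $\ell$-edge is disjoint from $t$;
\item $t\Vdash\none_\ell$ iff no $\ell$-edge is included in $t$;
\item $t\Vdash\langle\ell\rangle\delta$ iff $t\setminus e\Vdash\delta$ for some $e\in E_\ell$;
\item $t\Vdash[\ell]\delta$ iff $t\setminus e\Vdash\delta$ for all $e\in E_\ell$;
\item $t\Vdash\xi\Rightarrow\delta$ iff every $t'\subseteq t$ with $t'\Vdash\xi$ has $t'\Vdash\delta$.
\end{itemize}
We say that $G$ \emph{satisfies} $\delta$, written $G\Vdash\delta$, if $V\Vdash\delta$.
\end{definition}

\noindent
By induction, graph formulas are persistent: if $t\Vdash\delta$ and $t'\subseteq t$, then $t'\Vdash\delta$.

Fix a finite vocabulary $\tau$ of binary predicates containing $\varepsilon$, and a number $k\ge5$. In the rest of this section, the labels of arity 1 are the variables $v_1,\dots,v_k$. The labels of arity 2 are the \emph{literals} $R(v_i,v_j)$ and $\neg R(v_i,v_j)$, where $R\in\tau\cup\{=\}$ and $i,j\le k$ are distinct.

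\begin{definition}
The \emph{canonical graph} $G_k(\A)$ of a $\tau$-structure $\A$ has vertex set $A\times\{1,\dots,k\}$. Its $v_i$-edges are the singletons $\{(a,i)\}$. For a literal $\lambda(v_i,v_j)$, its $\lambda$-edges are the pairs $\{(a,i),(b,j)\}$ with $\A\models\lambda(a,b)$.
\end{definition}

\begin{lemma}\label{lem:gamma}
From $\tau$ and $k$ one can compute a graph formula $\gamma$ such that $G\Vdash\gamma$ iff $G$ is isomorphic to $G_k(\A)$ for some $\tau$-structure $\A$.
\end{lemma}

\begin{proof}
Call $V_i=\bigcup E_{v_i}$ the $i$-th \emph{block}. Consider the following conditions on sets $t\subseteq V$, for all $i\ne j$.
\begin{itemize}
\item[(G1)] If $|t|=1$, then $t$ meets $V_h$ for exactly one $h$.
\item[(G2)] Let $|t|=2$ and $R\in\tau\cup\{=\}$. If $t$ meets both $V_i$ and $V_j$, it is an edge for exactly one of $R(v_i,v_j)$ and $\neg R(v_i,v_j)$. Otherwise it is an edge for neither.
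\item[(G3)] If $|t|=3$ and $t$ meets $V_i$, $V_j$ and no other block, then $t$ includes a $(v_i\ne v_j)$-edge.
\item[(G4)] If $|t|=k$ and $t$ meets every block, then the set of literals $\lambda$ for which $t$ includes a $\lambda$-edge is satisfiable in first-order logic with identity.
\end{itemize}
Each condition is a computable Boolean combination of tests. Indeed, $|t|=n$ means that $\mx_n$ holds and $\mx_{n-1}$ fails; $t$ includes an $\ell$-edge iff $\none_\ell$ fails; and $t$ meets $V_i$ iff it includes a $v_i$-edge. For (G4), there are finitely many sets of literals, and their satisfiability is decidable.

Put the conjunction of these conditions in conjunctive normal form, and write each clause as $\xi\Rightarrow\delta$, where $\delta$ is $\bot$ or a disjunction of tests. The resulting graph formula says that every $t\subseteq V$ meets (G1)--(G4). Let $\gamma$ be its conjunction with
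\begin{itemize}
\item[(G5)] $\langle v_1\rangle\top\;\land\;\bigwedge_{i\ne j}[v_i]\langle v_j\rangle\gone_{v_i=v_j}$.
\end{itemize}

Canonical graphs satisfy $\gamma$. For (G3), the two vertices in the same block cannot both have the same first coordinate as the third vertex. For (G4), the first coordinates of $t$ form a satisfying assignment. The other conditions are immediate.

Conversely, let $G\Vdash\gamma$. By (G1) and (G5), the blocks are non-empty and partition $V$. For $p\in V_i$ and $q\in V_j$ with $i\ne j$, write $R[p,q]$ if $\{p,q\}$ is an $R(v_i,v_j)$-edge. When $R$ is equality, write $p\approx q$ instead. Any three vertices $p,q,r$ from distinct blocks belong to a set as in (G4). So by (G2) and (G4), if $p\approx q$ then $q\approx p$, and
\begin{equation}\label{eq:leibniz}
R[p,r]\iff R[q,r],\qquad R[r,p]\iff R[r,q]\qquad(R\in\tau\cup\{=\}).
\end{equation}
For $p\in V_i$ and $j\ne i$, there is at least one $q\in V_j$ with $p\approx q$ by (G5), and at most one by (G2) and (G3). Thus, if $p\approx q\approx r$, then either $p$ and $r$ lie in the same block and are equal, or $p\approx r$ by \eqref{eq:leibniz}. The reflexive closure of $\approx$ is therefore an equivalence relation, and each class has exactly one vertex in each block. Let $A$ be the set of classes, and identify $V$ with $A\times\{1,\dots,k\}$.

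Fix $a,b\in A$. By \eqref{eq:leibniz}, the truth value of $R[(a,i),(b,j)]$ is unchanged when one index is altered, provided the two indices stay distinct. Any two pairs of distinct indices are connected by such steps: use $(i,j),(i,h),(i',h),(i',j')$ with $h\notin\{i,i'\}$. So this truth value depends only on $a$ and $b$. It defines a relation $R^\A$ on $A$, which is the identity when $R$ is equality. By (G2), $G=G_k(\A)$.
\end{proof}

Call a first-order sentence \emph{$k$-tidy} if it is built from the above literals by $\land$, $\lor$ and quantifiers on $v_1,\dots,v_k$, with no variable quantified twice. For such a sentence $\alpha$, let $\alpha^\dagger$ result from replacing each literal $\lambda$ by $\gone_\lambda$, each $\exists v_i$ by $\langle v_i\rangle$, and each $\forall v_i$ by $[v_i]$.

\begin{lemma}\label{lem:dagger}
For $k$-tidy $\alpha$: $G_k(\A)\Vdash\alpha^\dagger\iff\A\models\alpha$.
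\end{lemma}

\begin{proof}
For a partial assignment $g$, let $t_g=V\setminus\{(g(v_i),i)\mid v_i\in\mathrm{dom}(g)\}$. We show that $t_g\Vdash\beta^\dagger$ iff $\A\models_g\beta$, for each subformula $\beta$ of $\alpha$ and each $g$ that is defined on the free variables of $\beta$ and on no variable quantified in $\beta$.

If $\beta$ is a literal in $v_i,v_j$, the only possible $\beta$-edge disjoint from $t_g$ is $\{(g(v_i),i),(g(v_j),j)\}$, and this is a $\beta$-edge iff $\A\models_g\beta$. The connectives are immediate. For the quantifiers, note that $t_g\setminus\{(a,i)\}=t_{g[v_i\mapsto a]}$ when $v_i\notin\mathrm{dom}(g)$. The lemma is the case $g=\emptyset$.
\end{proof}

\noindent
Standardness is expressed by using blocks 3 and 4 to store a set and its complement. Let $\pi$ be the formula
\begin{align*}
\none_{v_3=v_4}\Rightarrow\langle v_2\rangle[v_1]\Big([v_5]\gone_{\neg(v_1\eps v_5)}
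&\lor(\gone_{v_1\eps v_2}\land\gone_{v_1=v_3})\\
&\lor(\gone_{\neg(v_1\eps v_2)}\land\gone_{v_1=v_4})\Big).
\end{align*}

\begin{lemma}\label{lem:pi}
$G_k(\A)\Vdash\pi\iff\A$ is standard.
\end{lemma}

\begin{proof}
Let $B$ be the base of $\A$. For $Y\subseteq A$, put
$$t_Y=V\setminus\big((Y\times\{3\})\cup((A\setminus Y)\times\{4\})\big).$$
A set satisfies $\none_{v_3=v_4}$ iff it omits $(a,3)$ or $(a,4)$ for each $a$, that is, iff it is included in some $t_Y$. By persistency, $\pi$ holds iff its consequent holds at every $t_Y$.

At $t_Y\setminus\{(b,2),(a,1)\}$, the three disjuncts say respectively that $a\notin B$; that $a\in\ext(b)$ and $a\in Y$; and that $a\notin\ext(b)$ and $a\notin Y$. So the consequent holds at $t_Y$ iff $Y\cap B=\ext(b)$ for some $b$.
\end{proof}

\begin{proposition}\label{prop:graphs}
Given a first-order sentence $\alpha$ with identity in a finite binary vocabulary containing $\varepsilon$, one can compute $k$, $\Lambda$ and a graph formula $\delta_\alpha$ whose models are, up to isomorphism, the graphs $G_k(\A)$ with $\A$ a standard model of $\alpha$.
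\end{proposition}

\begin{proof}
Replace each atom $R(v,v)$, including $v=v$, by $\exists v'(v=v'\land R(v,v'))$. Pass to negation normal form and rename the bound variables apart. This makes $\alpha$ $k$-tidy for some $k\ge5$. By the three lemmas, $\delta_\alpha:=\gamma\land\pi\land\alpha^\dagger$ is as required.
\end{proof}

\section{Coding graphs with one atom}\label{sec:coding}

In this section we interpret graph formulas in the one-atom fragment. All models are for the signature $\{P\}$. For $d\in D$ we put $\tr d=\{w\in W\mid d\in P_w\}$, and we write $s\models\phi[d]$ for support when $x$ has the value $d$.

\paragraph{Counting worlds.} A model is \emph{reduced} if distinct worlds give $P$ distinct extensions. Any model $M$ has a reduced quotient $M'$ with the same individuals, obtained by identifying worlds with the same extension. If $f$ is the quotient map, then $M,s\models\phi[d]$ iff $M',f[s]\models\phi[d]$. This follows by induction on $\phi$; for implication, the subsets of $f[s]$ are exactly the images of the subsets of $s$.

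We use a variant of the cardinality sentences of \citet{CG22}. Let $C_0:=\bot$ and $C_1:=\forall x{?Px}$, and for $n\ge2$ let
$$C_n\;:=\;\forall x\Big({?Px}\lori\biglori_{0<i<n}\big((Px\to C_i)\land(\neg Px\to C_{n-i})\big)\Big).$$
Let also $S_n:=Px\to C_n$, a formula with $x$ free.

\begin{lemma}\label{lem:count}
In a reduced model, $s\models C_n$ iff $|s|\le n$, and $s\models S_n[d]$ iff $|s\cap\tr d|\le n$.
\end{lemma}

\begin{proof}
Say that $d$ \emph{splits} $s$ if $s\cap\tr d$ and $s\setminus\tr d$ are both non-empty, i.e., if $s\not\models{?Px}[d]$. As the model is reduced, some $d$ splits $s$ iff $|s|\ge2$. This settles the first claim for $n=1$, and $n=0$ is clear. For $n\ge2$, by induction and \eqref{eq:restrict}, $C_n$ says that whenever $d$ splits $s$, the two parts have sizes at most $i$ and $n-i$ for some $0<i<n$. If $|s|\le n$, we can take $i=|s\cap\tr d|$. If $|s|>n$, some $d$ splits $s$ and no $i$ works. The second claim follows by \eqref{eq:restrict}.
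\end{proof}

\paragraph{Anchored models.} Fix a label set $\Lambda$. Put $m=|\Lambda|+2$ and $N=3m$, and identify the labels with the numbers $2,\dots,m-1$.

\begin{definition}
A reduced model is \emph{anchored} if there are a set $U\subseteq W$ of size $N$, the \emph{anchor}, and a \emph{rank} $r(d)\in\{0,\dots,m\}$ for each $d\in D$, such that:
\begin{itemize}
\item[(A1)] $|\tr d\cap U|=3r(d)$ and $|\tr d\setminus U|\le2$ for all $d$;
\item[(A2)] some individual has rank $m$, and $\tr d=U$ for all $d$ of rank $m$;
\item[(A3)] $|\tr d\setminus U|=\ar(\ell)$ for all $d$ of rank $\ell\in\Lambda$.
\end{itemize}
Such a model \emph{codes} the $\Lambda$-graph with $V=W\setminus U$ and $E_\ell=\{\tr d\setminus U\mid r(d)=\ell\}$.
\end{definition}

\begin{lemma}\label{lem:exists}
Every $\Lambda$-graph is coded by an anchored model that has an individual $o$ with $\tr o=\emptyset$.
\end{lemma}

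\begin{proof}
Take a set $U$ of size $N$ disjoint from $V$, and subsets $U_\ell\subseteq U$ of size $3\ell$. Let $W=U\cup V$, and let $D$ consist of the following subsets of $W$:
\begin{itemize}
\item $\emptyset$ and the singletons of vertices (rank 0);
\item the three-element subsets of $U$ (rank 1);
\item the sets $U_\ell\cup e$ with $\ell\in\Lambda$ and $e\in E_\ell$ (rank $\ell$);
\item $U$ itself (rank $m$).
\end{itemize}
Put $P_w=\{d\mid w\in d\}$, so that $\tr d=d$. The individuals of ranks 0 and 1 separate any two worlds, so the model is reduced. The rest holds by construction.
\end{proof}

The point of the anchor is that ranks can be recognized in every state that includes it. Define the following formulas of level 0, for $0\le r\le m$:
$$\lost:=\forall xS_{N-1},\qquad\rle_r:=S_{3r+2},\qquad\rge_r:=\neg Px\to\forall xS_{N-3r+2}.$$
In $\rge_r$, the variable $x$ is free in the antecedent and is quantified anew in the consequent.

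\begin{lemma}\label{lem:rank}
Suppose a reduced model satisfies (A1) and (A2) with anchor $U$.
\begin{enumerate}
\item $s\models\lost$ iff $U\not\subseteq s$.
\item If $U\subseteq s$, then $s\models\rle_r[d]$ iff $r(d)\le r$, and $s\models\rge_r[d]$ iff $r(d)\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r(d)<m$, then $|\tr d|\le3(m-1)+2=N-1$. So only individuals of rank $m$ can falsify $S_{N-1}$, and item 1 follows from (A2).

Now let $U\subseteq s$. Then $3r(d)\le|s\cap\tr d|\le3r(d)+2$, which gives the claim for $\rle_r$. Next, let $\mu$ be the maximum of $|(s\setminus\tr d)\cap\tr{d'}|$ over $d'\in D$. By \eqref{eq:restrict}, $s\models\rge_r[d]$ iff $\mu\le N-3r+2$. The set $s\setminus\tr d$ contains exactly $N-3r(d)$ worlds of $U$. Therefore
$$N-3r(d)\;\le\;\mu\;\le\;N-3r(d)+2,$$
where the lower bound comes from a $d'$ of rank $m$ and the upper bound from (A1). If $r(d)\ge r$, then $\mu\le N-3r+2$. If $r(d)<r$, then $\mu\ge N-3r+3$.
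\end{proof}

\noindent
Consequently, at states including $U$, the following operators quantify over exactly the individuals of rank $\ell\in\Lambda$:
$$\existsi_\ell\,\phi:=\existsi x(\rle_\ell\land\rge_\ell\land\phi),\qquad
\forall_\ell\,\phi:=\forall x(\rle_{\ell-1}\lori\rge_{\ell+1}\lori\phi).$$
We can now characterize the anchored models. Let $\zeta:=\zeta_1\land\zeta_2\land\zeta_3$ and $\theta$ be given by
\begin{align*}
\zeta_1&:=\forall xS_N,\\
\zeta_2&:=\forall x\biglori_{0\le r\le m}\Big(S_{3r+2}\land\big(C_N\to\lost\lori(S_{3r}\land(\neg Px\to C_{N-3r}))\big)\Big),\\
\zeta_3&:=\bigwedge_{\ell\in\Lambda}\forall_\ell\,S_{3\ell+\ar(\ell)},\\
\theta&:=\lost\lori\biglori_{\ell\in\Lambda}\existsi_\ell\,S_{3\ell+\ar(\ell)-1}.
\end{align*}
These are one-atom sentences; $\zeta$ has level 1 and $\theta$ has level 0.

\begin{lemma}\label{lem:anchored}
A reduced model $M$ is anchored iff $M\models\zeta$ and $M\not\models\theta$.
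\end{lemma}

\begin{proof}
We first show that (A1) and (A2) hold for some anchor and ranks iff $M\models\zeta_1\land\zeta_2$ and $M\not\models\lost$.

Assume (A1) and (A2). Then $M\models\zeta_1$, and $M\not\models\lost$ by Lemma~\ref{lem:rank}. The only state that supports $C_N$ but not $\lost$ is $U$. For each $d$, this state has $3r(d)$ worlds inside $\tr d$ and $N-3r(d)$ outside. So the disjunct $r=r(d)$ of $\zeta_2$ is supported.

Conversely, assume $M\models\zeta_1\land\zeta_2$ and $M\not\models\lost$. Then some $u\in D$ has $|\tr u|=N$. Let $U=\tr u$. The state $U$ supports $C_N$ but not $\lost$. So $\zeta_2$ gives, for each $d$, a number $r=r(d)$ with
$$|\tr d|\le3r+2,\qquad|U\cap\tr d|\le3r,\qquad|U\setminus\tr d|\le N-3r.$$
Since $|U|=N$, the last two inequalities are equalities, and (A1) follows. The individual $u$ has rank $m$. Any $d$ of rank $m$ has $U\subseteq\tr d$, and hence $U=\tr d$ by $\zeta_1$. This is (A2).

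Finally, assume (A1) and (A2), so that Lemma~\ref{lem:rank} applies. Then $M\models\zeta_3$ says that $|\tr d\setminus U|\le\ar(\ell)$ whenever $r(d)=\ell\in\Lambda$, and $M\not\models\theta$ says that $|\tr d\setminus U|\ge\ar(\ell)$ for all such $d$. Together they amount to (A3).
\end{proof}

\paragraph{The translation.} To each graph formula $\delta$ we assign a one-atom sentence $\delta^\circ$. The map preserves $\top,\bot,\land$ and turns $\lor$ into $\lori$. The other clauses are:
\begin{align*}
\mx_n^\circ&:=C_{N+n}, & (\xi\Rightarrow\delta)^\circ&:=\xi^\circ\to\lost\lori\delta^\circ,\\
\gone_\ell^\circ&:=\existsi_\ell\,S_{3\ell}, & (\langle\ell\rangle\delta)^\circ&:=\existsi_\ell\,(S_{3\ell}\to\lost\lori\delta^\circ),\\
\none_\ell^\circ&:=\forall_\ell\,S_{3\ell+\ar(\ell)-1}, & ([\ell]\delta)^\circ&:=\forall_\ell\,(S_{3\ell}\to\lost\lori\delta^\circ).
\end{align*}
Translations of tests have level 0, as does $S_{3\ell}$. Hence every $\delta^\circ$ has level 1.

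\begin{lemma}\label{lem:translation}
Let $M$ be an anchored model that codes $G$, with anchor $U$. For all $t\subseteq V$:
$$M,U\cup t\models\delta^\circ\iff t\Vdash\delta.$$
\end{lemma}

\begin{proof}
We use induction on $\delta$. The cases $\top,\bot,\land,\lor,\mx_n$ are clear, since $|U|=N>0$. If $d$ has rank $\ell$ and $e=\tr d\setminus U$, then for all $t'\subseteq V$,
\begin{equation}\label{eq:edge}
U\cup t'\models S_{3\ell+j}[d]\iff|e\cap t'|\le j.
\end{equation}
With Lemma~\ref{lem:rank}, this settles $\gone_\ell$ and $\none_\ell$.

The substates of $U\cup t$ that do not support $\lost$ are exactly the sets $U\cup t'$ with $t'\subseteq t$. This settles $\xi\Rightarrow\delta$.

For the modalities, let $d$ and $e$ be as above, and recall that $\delta^\circ$ has no free variable. By \eqref{eq:edge} and the induction hypothesis, $U\cup t\models(S_{3\ell}\to\lost\lori\delta^\circ)[d]$ iff every $t'\subseteq t$ disjoint from $e$ satisfies $\delta$. By persistency this means $t\setminus e\Vdash\delta$. As $d$ ranges over the individuals of rank $\ell$, $e$ ranges over $E_\ell$, and both cases follow.
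\end{proof}

\begin{proposition}\label{prop:coding}
Let $\Delta$ be a set of graph formulas over $\Lambda$.
\begin{enumerate}
\item If some graph satisfies $\Delta$, then some model supports $\zeta$ and $\Delta^\circ$ but not $\theta$. It can be chosen to have an individual $o$ with $\tr o=\emptyset$.
\item If a state of a model $(W,D,I)$ supports $\zeta$ and $\Delta^\circ$ but not $\theta$, then $\Delta$ is satisfied by a graph with $|V|\le|W|$ and $|E_\ell|\le|D|$ for all $\ell$.
\end{enumerate}
In particular, $\zeta,\Delta^\circ\models\theta$ iff no graph satisfies $\Delta$.
\end{proposition}

\begin{proof}
Item 1 follows from Lemmas~\ref{lem:exists}, \ref{lem:anchored} and~\ref{lem:translation}. For item 2, the state is non-empty because it does not support $\theta$. Restrict the model to it and take the reduced quotient. The result is anchored by Lemma~\ref{lem:anchored}, and the graph it codes satisfies $\Delta$ by Lemma~\ref{lem:translation}. The size bounds follow from the definition of that graph.
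\end{proof}

\section{The one-atom fragment is as hard as second-order logic}\label{sec:main}

In this section we answer Open Questions 1 and 2. We begin by composing the reductions.

\begin{lemma}\label{lem:main}
From a pure second-order sentence $\sigma$ one can compute one-atom sentences $\eta_\sigma$ of level 1 and $\theta_\sigma$ of level 0 such that:
\begin{enumerate}
\item if $\sigma$ is satisfiable, then $\eta_\sigma\not\models\theta_\sigma$;
\item if a state of a model $(W,D,I)$ supports $\eta_\sigma$ but not $\theta_\sigma$, then $\sigma$ has a model of size at most $\min(|W|,|D|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma$ is pure, $\alpha=\sigma^\flat$ has a finite binary vocabulary. Take $k$, $\Lambda$ and $\delta_\alpha$ from Proposition~\ref{prop:graphs}, and form $\zeta$ and $\theta$ for this $\Lambda$. Let $\eta_\sigma:=\zeta\land\delta_\alpha^\circ$ and $\theta_\sigma:=\theta$.

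If $\sigma$ is satisfiable, then $\alpha$ has a standard model by Lemma~\ref{lem:flat}. Its canonical graph satisfies $\delta_\alpha$, so Proposition~\ref{prop:coding}(1) gives item 1. Under the hypothesis of item 2, Propositions~\ref{prop:coding}(2) and~\ref{prop:graphs} give a standard model $\A$ of $\alpha$ with $|A|\le|V|\le|W|$ and $|A|=|E_{v_1}|\le|D|$. Now apply Lemma~\ref{lem:flat}(2).
\end{proof}

\begin{theorem}\label{thm:validity}
The set of valid one-atom sentences is many-one equivalent to $\Val$. So is the set of valid one-atom sentences of the form $\phi\to\psi$, with $\phi$ of level 1 and $\psi$ of level 0.
\end{theorem}

\begin{proof}
Both sets reduce to $\Val$ by \eqref{eq:st}. Conversely, by Lemma~\ref{lem:main}, a pure sentence $\sigma$ is valid iff $\eta_{\neg\sigma}\to\theta_{\neg\sigma}$ is valid.
\end{proof}

\begin{theorem}\label{thm:compact}
The one-atom fragment is not compact. More precisely, there are a set $\Phi$ of one-atom sentences of level 1 and a one-atom sentence $\theta$ of level 0 such that $\Phi$ entails $\theta$, but no finite subset of $\Phi$ does.
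\end{theorem}

\begin{proof}
Let $\alpha$ be a first-order sentence in $\{\varepsilon,<\}$ saying that distinct elements have distinct extensions, that $<$ linearly orders the base, and that each non-empty extension has a least and a greatest element. In a standard model of $\alpha$, every non-empty subset of the base has a least and a greatest element. So the base is finite, and hence so is the model. There are arbitrarily large standard models: take $\{0,\dots,2^n-1\}$ with its usual order, and let $i\eps b$ iff $2^i$ occurs in the binary expansion of $b$.

Take $k$, $\Lambda$ and $\delta_\alpha$ from Proposition~\ref{prop:graphs}, and let
$$\Delta=\{\delta_\alpha\}\cup\{\mx_n\Rightarrow\gone_{v_1}\mid n\in\mathbb N\}.$$
The graph $G_k(\A)$ satisfies $\mx_n\Rightarrow\gone_{v_1}$ iff no set of at most $n$ vertices includes $A\times\{1\}$, that is, iff $|A|>n$. So every finite subset of $\Delta$ is satisfied by a graph, while $\Delta$ is not. By Proposition~\ref{prop:coding}, $\Phi=\{\zeta\}\cup\Delta^\circ$ and $\theta$ are as required.
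\end{proof}

\noindent
This answers both parts of Open Question 1 in the negative. We turn to the size of countermodels.

\begin{theorem}\label{thm:ls}
Every invalid formula of \inqbq\ has a countermodel with $|W|,|D|\le\LS$. For each cardinal $\lambda<\LS$, there is an invalid one-atom sentence of level 2 all of whose countermodels have both $|W|>\lambda$ and $|D|>\lambda$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:st} and the definition of $\LS$. For the second, take a satisfiable pure sentence $\sigma$ with no model of size at most $\lambda$. By Lemma~\ref{lem:main}, $\eta_\sigma\to\theta_\sigma$ is as required.
\end{proof}

\noindent
Taking $\lambda=\aleph_0$ answers Open Question 2 in the negative. Requiring either the worlds or the individuals to be countable already changes the logic.

\section{Extension to arbitrary signatures}\label{sec:signatures}

Any predicate with an argument place can play the role of $P$. This gives a dichotomy.

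\begin{theorem}\label{thm:signatures}
Let $\Sigma$ be a computable signature. If $\Sigma$ contains a predicate of positive arity, possibly just equality, then \inqbq\ over $\Sigma$ is not compact and its set of validities is many-one equivalent to $\Val$. Otherwise it is compact and decidable.
\end{theorem}

\begin{proof}
If there is no such predicate, no atom contains a term, and all quantifiers are vacuous. The logic is then propositional inquisitive logic \inqb, which is compact and decidable \citep{C23}.

Otherwise, let $\chi$ be $Q(x,\dots,x)$ if $\Sigma$ has a predicate $Q$ of positive arity other than equality. If it has none, let $\chi$ be $x\ne z$, where $z$ is a second variable that will stay free. Let $\phi^\chi$ result from a one-atom formula $\phi$ by replacing $Px$ with $\chi$.

A $\Sigma$-model $M$ and an assignment $g$ induce a $\{P\}$-model $M'$ with the same worlds and individuals, where $P_w$ is the set of $d$ such that $\chi$ is true at $w$ under $g[x\mapsto d]$. Since $\chi$ is classical, induction gives $M,s\models_{g[x\mapsto d]}\phi^\chi$ iff $M',s\models\phi[d]$. So the substitution preserves entailments.

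It also preserves the non-entailments supplied by Proposition~\ref{prop:coding}(1), since every $\{P\}$-model with an individual $o$ such that $\tr o=\emptyset$ is induced in this way. In the first case, put $Q_w=\{(d,\dots,d)\mid d\in P_w\}$ and interpret equality, if present, as identity. In the second case, put $g(z)=o$, and let $d=_wd'$ iff $d$ and $d'$ are both inside or both outside $P_w$. In both cases interpret the other predicates as empty and the function symbols as constant functions, so that the congruence requirement is met.

The proofs of Theorems~\ref{thm:validity} and~\ref{thm:compact} therefore carry over. The upper bound is again \eqref{eq:st}.
\end{proof}

\section{The NNIL fragment}\label{sec:nnil}

In this section we answer Open Question 3 and show that the levels in Section~\ref{sec:main} are optimal. Following \citet{CK26}, take negation as primitive, with the semantics of $\phi\to\bot$. A formula is \emph{NNIL} if no implication occurs in the antecedent of an implication.

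\begin{lemma}\label{lem:nnil}
Every NNIL formula is effectively equivalent to a formula of level 1 in the same signature, and conversely.
\end{lemma}

\begin{proof}
By persistency, a state supports $\neg\phi$ iff none of its singletons supports $\phi$. At singletons, $\lori$ and $\existsi$ behave like $\lor$ and $\exists$. So every negation is effectively equivalent to a classical formula. Replacing the outermost negations of an NNIL formula in this way gives a formula of level 1.

Conversely, by \eqref{eq:restrict}, an implication with a classical antecedent distributes over $\land,\lori,\forall,\existsi$ in its consequent, after renaming bound variables. So a formula of level 0 is equivalent to one built from classical formulas by these four operators. Classical formulas can be written with $\neg,\land,\forall$. Thus every formula of level 0 has an implication-free equivalent. Substituting these for the outermost antecedents of a formula of level 1 gives an NNIL formula.
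\end{proof}

\noindent
The second direction may introduce more variables, but no new predicates.

\begin{theorem}\label{thm:tame}
Entailment from premises of level 0 to conclusions of level 1 is compact. Over a computable signature, such entailments with finitely many premises are recursively enumerable. In particular, so are the NNIL validities.
\end{theorem}

\begin{proof}
For $\phi$ of level 0, $\mathrm{ST}(\phi)$ is effectively equivalent to a first-order formula $\phi^*(S)$. Only the clause for $\alpha\to\phi'$ needs attention. By \eqref{eq:restrict}, we can take $\phi'^*(S)$ and replace each $S(w)$ by ``$S(w)$ and $\alpha$ is true at $w$'', avoiding capture of variables.

For $\psi$ of level 1, we claim that $\mathrm{ST}(\psi)$ is effectively equivalent to a formula $\forall\bar X\chi$ with $\chi$ first-order. Formulas of this form are closed under conjunction, disjunction and universal quantification. They are also closed under $\exists x$: by the axiom of choice, $\exists x\forall\bar X\chi$ is equivalent to $\forall\bar X'\exists x\chi'$, where $\chi'$ replaces each $X(\bar y)$ by $X'(x,\bar y)$. Finally, if $\phi$ has level 0 and $\psi'$ translates to $\forall\bar X\chi(S)$, then $\phi\to\psi'$ translates to
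$$\forall S'\,\forall\bar X\,\big(S'\subseteq S\land\phi^*(S')\to\chi(S')\big).$$
This proves the claim.

By \eqref{eq:st}, $\Phi\models\psi$ now holds iff $\mathrm{Ax}\cup\Phi^*$ entails $\chi$ in two-sorted first-order logic, where $\bar X$ are treated as new predicates. The theorem follows from first-order compactness and completeness, and from Lemma~\ref{lem:nnil}.
\end{proof}

\noindent
So level 2 cannot be lowered in Theorem~\ref{thm:validity}, and the level of the premises cannot be lowered in Theorem~\ref{thm:compact}. On the other hand, those two theorems and Lemma~\ref{lem:nnil} give the following.

\begin{corollary}
Over the signature $\{P\}$, the NNIL fragment is not compact, and the relation $\phi\models\psi$ between NNIL sentences is many-one equivalent to $\Val$.
\end{corollary}

\noindent
This is consistent with Theorem~\ref{thm:tame}, since an implication between NNIL sentences need not be NNIL.

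\section{Compactness at larger cardinals}\label{sec:kappa}

Finally, we measure how badly compactness fails when signatures of any size are allowed. For an infinite cardinal $\kappa$, call \inqbq\ \emph{$\kappa$-compact} if, in every signature, each entailment holds with fewer than $\kappa$ of its premises. Second-order logic is $\kappa$-compact if each unsatisfiable set of sentences has an unsatisfiable subset of size less than $\kappa$. By \citet{Ma71}, second-order logic is $\kappa$-compact for some $\kappa$ iff there is an extendible cardinal, and the least such $\kappa$ is then the least extendible cardinal.

\begin{theorem}\label{thm:kappa}
\inqbq\ is $\kappa$-compact iff there is an extendible cardinal $\le\kappa$.
\end{theorem}

\begin{proof}
We show that \inqbq\ is $\kappa$-compact iff second-order logic is. If second-order logic is $\kappa$-compact, so is \inqbq\ by \eqref{eq:st}.

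Suppose \inqbq\ is $\kappa$-compact. By \eqref{eq:id}, so is $\models_\id$. Let $T$ be a second-order theory. We may assume it is relational: replace function symbols by their graphs, and conjoin to each sentence the functionality axioms for its own symbols. Take a new constant $c$ and a new 0-ary predicate $p$, and define
\begin{align*}
\pi'&:=\forall x(x=c\to{?p})\;\to\;\existsi y\big(\exists z(c\eps z)\to(c\eps y\leftrightarrow p)\big),\\
\theta'&:=\existsi x(x=c\to{?p}).
\end{align*}
We claim that
$$T\text{ is satisfiable}\iff T^\flat,\ \forall x\forall y{?(x\eps y)},\ \pi'\not\models_\id\theta'.$$

If $T$ is satisfiable, let $\A$ be a standard model of $T^\flat$, with base $B$. Take the id-model with domain $A$ and worlds $A\times\{0,1\}$, where the world $(a,i)$ expands $\A$ by letting $c$ denote $a$ and giving $p$ the truth value $i$. It supports $T^\flat$ and $\forall x\forall y{?(x\eps y)}$, but not $\theta'$. A state supporting the antecedent of $\pi'$ is the graph of a partial function $f$ from $A$ to $\{0,1\}$. Any $b$ with $\ext(b)=B\cap f^{-1}(1)$ witnesses the consequent. So the model supports $\pi'$.

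Conversely, let a state $s$ of an id-model support the premises but not $\theta'$. Then for each individual $a$ and each truth value, $s$ has a world where $c$ denotes $a$ and $p$ has that value. Let $\A$ be the structure at any world of $s$. It satisfies $T^\flat$, and its relation $\varepsilon$, with base $B$, is shared by all worlds of $s$. Given $Y\subseteq B$, let $t$ consist of the $w\in s$ such that $p$ is true at $w$ iff $c_w\in Y$. Then $t$ supports the antecedent of $\pi'$, so some $b$ witnesses the consequent at $t$. Every $a\in B$ is the value of $c$ somewhere in $t$, and hence $\ext(b)=Y$. Thus $\A$ is standard, and $T$ is satisfiable by Lemma~\ref{lem:flat}.

If $T$ is unsatisfiable, the claim gives an id-entailment. By $\kappa$-compactness it still holds with $T_0^\flat$ in place of $T^\flat$, for some $T_0\subseteq T$ of size less than $\kappa$. By the claim again, $T_0$ is unsatisfiable.
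\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

One unary predicate and one variable give \inqbq\ the decision problem and the L\"owenheim number of second-order logic, and they suffice for the failure of compactness. No restriction of the signature, short of the propositional case, restores compactness or axiomatizability. Restricting antecedents does, and we have located the thresholds: compactness holds at level 0 and fails at level 1, while validity is recursively enumerable at level 1 and equivalent to second-order validity at level 2.

Two questions remain. First, our proof of Theorem~\ref{thm:kappa} uses equality and predicates of higher arity. Does the theorem hold for one-variable formulas over arbitrarily many unary predicates? Second, our coding uses both $\forall$ and $\existsi$. The latter is indispensable, since formulas without it lie in the rex fragment. We do not know the complexity of the one-atom fragment without $\forall$, or without $\lori$.

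\end{document}
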